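\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\sT}{\mathsf T}
\newcommand{\bi}{\bar\imath}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

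\begin{document}

\title[Existence of Shalika functionals]{Existence of Shalika functionals\\ (the Archimedean case)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of twisted Shalika functionals on an irreducible Casselman--Wallach representation of $\GL_{2n}(\R)$ or $\GL_{2n}(\C)$ is known to have dimension $0$ or $1$. We decide which value occurs, for every irreducible representation and every twisting character. The answer is a formula involving the equivariant intersection cohomology of orbit closures in the space of Langlands parameters. For $\GL_{2n}(\C)$ and regular infinitesimal character it reduces to an explicit condition on the parameter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $F$ denote $\R$ or $\C$, put $N=2n$ and $G=\GL_N(F)$, and fix a character $\eta$ of $F^\times$. Given an irreducible Casselman--Wallach representation $\pi$ of $G$, we write $\Sh_\eta(\pi)$ for its space of \textbf{Shalika functionals}. These are the continuous linear forms $\phi$ satisfying
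$$\phi\left[\pi\begin{pmatrix} g&A\\0&g\end{pmatrix}v\right]=\eta(\det g)\,e^{2\pi \mathrm i\operatorname{Re}\tr(g^{-1}A)}\phi(v)$$
for all $g\in\GL_n(F)$, all $n\times n$ matrices $A$ and all vectors $v$. Aizenbud, Gourevitch and Jacquet \cite{AGJ} showed that $\dim\Sh_\eta(\pi)\le1$ for $\eta=1$, and Chen and Sun \cite{CS} extended this to all $\eta$. We compute the dimension exactly.

The Langlands parameter of $\pi$ amounts to two multisets $\lambda,\mu$ and one of the finitely many orbits $x$ of a parabolic group on a variety $X$. We write $\pi=\pi_x$. For $F=\C$ the closure $\bar x$ is a Schubert variety. The completed equivariant intersection cohomology $B_x$ of $\bar x$ is a bimodule over two rings of Chern classes, $R_\lambda$ and $R_\mu$. When $\lambda$ and $\mu$ are $\eta$-symmetric, a self-duality relation on the Chern classes defines quotient rings $R_\lambda^\eta$ and $R_\mu^\eta$. All of this is spelled out in \S\ref{Par}. Put
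$$\cF(B):=\Hom_{R_\lambda}\big(B\otimes_{R_\mu}R_\mu^\eta,\;R_\lambda^\eta\big).$$

\begin{theorem}\label{Main}
Let $\pi_x$ be any irreducible Casselman--Wallach representation of $\GL_{2n}(F)$. If $\lambda$ or $\mu$ is not $\eta$-symmetric, then $\Sh_\eta(\pi_x)=0$. Otherwise
$$\dim\Sh_\eta(\pi_x)=\dim_\C\Big(\cF(B_x)\Big/\sum_{y,f}\cF(B_y)\circ f\Big),$$
where $y$ runs over the orbits in $X$, and $f$ over the bimodule homomorphisms $B_x\to B_y$ that are not isomorphisms.
\end{theorem}

The $B_y$ are completions of direct summands of explicit graded modules over polynomial rings (see the proof of Theorem \ref{Proj}). So the right hand side is found by a finite computation. We do not have a closed combinatorial rule for it in general, but we obtain one in the following case.

\begin{theorem}\label{Reg}
Let $F=\C$. Suppose that $\pi$ has regular infinitesimal character and Langlands parameter $\chi_1\oplus\dots\oplus\chi_N$. Then $\Sh_\eta(\pi)\ne0$ if and only if
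\begin{enumerate}
\item the $\chi_i$ can be arranged in $n$ pairs with product $\eta$, and
\item no $\chi_i^2\eta^{-1}$ has the form $z^p\bar z^q$ with $p,q$ positive integers.
\end{enumerate}
\end{theorem}

For instance, take $\eta=1$ and the infinitesimal character of the trivial representation. Then $2^nn!$ representations satisfy (1), and exactly $n!$ of them have a Shalika functional.

The closest earlier result is due to Geng \cite[Theorems 1.2 and 1.3]{Gen}. He proved that $\Sh_\eta(\pi)\neq0$ forces the parameter of $\pi$ to be symplectic with similitude character $\eta$, and that the converse holds for generic $\pi$. The generic case with $\eta=1$ is in \cite{ALMSY}. The converse fails for non-generic $\pi$, and these are the representations for which Theorem \ref{Main} is new. Restrictions on the annihilator variety of a distinguished representation are given in \cite{GS}. The recent papers \cite{LX,LLX} concern uniqueness of the related twisted linear periods.

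\subsection{Structure of the proof}$ $\\
For almost every $t\in\C$, Shalika functionals correspond to linear periods twisted by $|\det|^t$. The representations we seek are therefore the irreducible quotients of one $(\g,K)$-module $D_t$. The main step is a bound on the \emph{submodules} of $D_t$ modulo an infinitesimal character. We obtain it by letting $t$ tend to infinity, where the module degenerates to a line bundle on a variety with a dense orbit. The bound implies that $D_t$ is determined by its image under Soergel's functor $\V$, and that this image can be read off from generic principal series.

The functor $\V$ and the strategy of \S\ref{SecProj} are due to Soergel \cite{So1,So2}. Bezrukavnikov and Vilonen \cite{BV} carried them over to quasi-split real groups at regular integral infinitesimal character. The device of passing to an associated graded module and restricting to regular elements appears in \cite{BF}. The expectation that a period can be computed from the parameters of its dual group belongs to the program of \cite{BZSV}.

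\subsection{Structure of the paper}$ $\\
\S\ref{Prel} collects the standard facts that we use. \S\ref{SecProj} identifies projective Harish-Chandra modules with the bimodules $B_x$. \S\ref{SecLin} introduces $D_t$ and bounds its submodules. Theorem \ref{Main} is proved in \S\ref{SecMain}, and Theorem \ref{Reg} in \S\ref{SecReg}.

\section{Preliminaries and notation}\label{Prel}

\subsection{Notation}
\begin{itemize}
\item We put $\bi:=N+1-i$.
\item For $F=\C$ we write the characters of $F^\times$ as $\chi_{a,b}(z)=z^a\bar z^b$, with $a,b\in\C$. For $F=\R$ we write them as $\chi_{a,b}(z)=|z|^a\operatorname{sgn}(z)^{a-b}$, with $a\in\C$ and $b\in\C/2\Z$. In both cases $a\equiv b \bmod \Z$ and $|\cdot|_F^\xi=\chi_{\xi,\xi}$. We put $\eta=\chi_{\alpha,\beta}$.
\item $K$ is $O(N)$ or $U(N)$, and $\g=\mathfrak k\oplus\p$ is the complexified Cartan decomposition. For $F=\R$ put $\g_1=\g$. For $F=\C$ let $\g_1$ be the holomorphic factor of $\g$. The center $Z$ of $U(\g_1)$ is the ring of symmetric polynomials in $N$ variables $\zeta_i$.
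\item We identify $\p\cong\p^*$ with the complex symmetric matrices if $F=\R$, and with all complex matrices if $F=\C$. By \cite{KR}, $\C[\p]$ is free over $\C[\p]^K=\gr Z$. The nilpotent cone $\mathcal N_\p$ is reduced, and its regular elements form a dense $K_\C$-orbit.
\item For a Harish-Chandra module $L$, $m(L)$ is the multiplicity of that orbit in the associated cycle of $L$. It is additive, and it is positive on standard modules \cite{Vo1}.
\item For a $K$-type $\tau$ we put $U_\tau:=U(\g)\otimes_{U(\mathfrak k)}\tau$. By \cite{KR}, $\Hom_K(\tau',U_\tau)$ is a free $Z$-module. Its rank is $\dim\Hom_{K_0}(\tau',\tau)$, where $K_0\subset K$ is the diagonal subgroup.
\end{itemize}

\subsection{Langlands parameters}\label{Par}$ $\\
Let $\lambda=\{a_1,\dots,a_N\}$ be a multiset in $\C$, numbered so that $a_i-a_j\notin\Z_{<0}$ for $i<j$. Let $\mu$ be a multiset of size $N$, in $\C$ if $F=\C$ and in $\C/2\Z$ if $F=\R$. Let $\Sigma$ be the set of orderings $\bb=(b_1,\dots,b_N)$ of $\mu$ with $b_i\equiv a_i\bmod\Z$. We assume $\Sigma\neq\emptyset$.

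Let $v_1,\dots,v_N$ be the standard basis of $\C^N$. For $c\in\C/\Z$ and $a\in\C$ put
$$V^c=\langle v_i: a_i\in c\rangle,\qquad V_{\ge a}=\langle v_i:a_i-a\in\Z_{\ge0}\rangle,\qquad V_a=V_{\ge a}/V_{\ge a+1}.$$
Let $\check G=\prod_c\GL(V^c)$, with diagonal torus $\check T$, and let $\check P\subset \check G$ be the stabilizer of all the $V_{\ge a}$. A point of $X$ consists of the following data for each $c$:
\begin{itemize}
\item if $F=\C$, a flag $(E_{\ge b})_{b\in c}$ in $V^c$, with quotients $E_b=E_{\ge b}/E_{\ge b+1}$;
\item if $F=\R$, a decomposition $V^c=E_b\oplus E_{b+1}$, where $b,b+1$ are the two lifts of $c$ to $\C/2\Z$.
\end{itemize}
In both cases $\dim E_b$ is the multiplicity of $b$ in $\mu$. We identify $X^{\check T}$ with $\Sigma$: at the point $\bb$, the space $E_b$ is spanned by the $v_i$ with $b_i=b$. The group $\check P$ has finitely many orbits on $X$, and the stabilizers are connected. We denote the open orbit by $o$.

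In the form given to it in \cite{ABV}, the Langlands classification is a bijection $(\lambda,\mu,x)\mapsto\pi_x$, where $x$ is a $\check P$-orbit in $X$. The algebra $Z$ acts on $\pi_x$ through $\lambda$, and the parameter $\bigoplus\chi_{a_i,b_i}$ corresponds to the orbit of $\bb$. For a general parameter $\varphi$ over $\R$, write $\varphi(z)=z^{\mathbf a}\bar z^{\mathbf a'}$ on $\C^\times$, with $\mathbf a=\diag(a_i)$. Then $E_b$ is the $e^{\pi\mathrm ib}$-eigenspace of $e^{\pi\mathrm i\mathbf a}\varphi(j)$.

Let $L_x$ be the Harish-Chandra module of $\pi_x$, let $\Delta_x$ be its standard module, and let $IC_x$ be the intersection complex of $\bar x$. The Kazhdan--Lusztig--Vogan theorem \cite[Corollary 1.25]{ABV} says that
\begin{equation}\label{KLV}
[\Delta_y]=\sum_x\dim H^*(IC_x)_y\cdot[L_x].
\end{equation}

Put $R=\C[[\xi_1,\dots,\xi_N]]$, the completion of $H^*_{\check T}(\mathrm{pt})$. Let $W_\lambda\subset S_N$ be the stabilizer of $(a_i)$. Then $R_\lambda:=R^{W_\lambda}$ is the power series ring in the Chern classes $c_j(V_a)$. Let $R_\mu$ be the power series ring in the classes $c_j(E_b)$. Restriction to $\bb\in\Sigma$ is a homomorphism $\bb^*:R_\mu\to R$. The bimodule of Theorem \ref{Main} is
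$$B_x:=\prod_iH^i_{\check P}(X,IC_x).$$

We call $\lambda$ (resp.\ $\mu$) \textbf{$\eta$-symmetric} if it splits into $n$ pairs with sum $\alpha$ (resp.\ $\beta$). In that case $R_\lambda^\eta$ (resp.\ $R_\mu^\eta$) is the quotient by the relations
$$c_j(V_{\alpha-a})=(-1)^jc_j(V_a)\qquad\big(\text{resp. } c_j(E_{\beta-b})=(-1)^jc_j(E_b)\big).$$
We number an $\eta$-symmetric $\lambda$ in decreasing lexicographic order, so that $a_i+a_{\bi}=\alpha$. Then $R_\lambda^\eta$ is the image of $R_\lambda$ in $R^\eta:=R/(\xi_i+\xi_{\bi})$. We call $\bb\in\Sigma$ \textbf{symplectic} if $b_i+b_{\bi}=\beta$ for all $i$. For $\eta$-symmetric $\mu$, this holds exactly when $\bb^*:R_\mu\to R^\eta$ factors through $R_\mu^\eta$.

\subsection{Deformed Harish-Chandra modules}$ $\\
Let $\m\subset Z$ be the maximal ideal of $\lambda$. The substitution $\zeta_i=a_i+\xi_i$ identifies the $\m$-adic completion of $Z$ with $R_\lambda$. Let $\cC_\lambda$ be the category of $(\g,K)$-modules with a commuting action of $R_\lambda$ that extends the action of $Z$, and whose $K$-isotypic components are finitely generated over $R_\lambda$.

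The modules $R_\lambda\otimes_ZU_\tau$ are projective generators of $\cC_\lambda$. Their endomorphism rings are finite over the complete local ring $R_\lambda$. Hence each $L_x$ has a projective cover $P_x$, which is a summand of one of them. In particular the isotypic components of $P_x$ are free over $R_\lambda$.

For any sequence $\bb$ with $b_i\equiv a_i\bmod\Z$, let $I_\bb\in\cC_\lambda$ be the principal series over $R$ induced from the characters $\chi_{a_i+\xi_i,b_i+\xi_i}$. Its specialization $I_\bb^0$ at $\xi=0$ has the same composition factors as the standard module of the orbit of $\bb$.

\begin{lemma}\label{Gen}
Let $\K$ be the fraction field of $R$ or of $R^\eta$.
\begin{enumerate}
\item The modules $\K\otimes_RI_\bb$ are absolutely irreducible and pairwise non-isomorphic.
\item $\K\otimes_{R_\lambda}P_x\cong\bigoplus_{\bb\in\Sigma}(\K\otimes_R I_\bb)^{[I_\bb^0:L_x]}$.
\item $m(L_o)=1$, and $m(L_x)=0$ for $x\neq o$.
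\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\subset\C$ be a countable algebraically closed field containing the $a_i$. All the modules $I_\bb$ are defined over $k[\xi]$. Choose an isomorphism of fields
\begin{equation}\label{Lef}
\overline\K\cong\C\quad\text{over }k.
\end{equation}
It turns the $I_\bb$ into ordinary principal series, in which all $\xi_i$ and all $\xi_i-\xi_j$ ($i\ne j$) are transcendental over $k$. This gives (1).

By (1), the natural map $\K\otimes_ZU_\tau\to\bigoplus_\bb(\K\otimes I_\bb)^{[I_\bb^0:\tau]}$ is onto, where $\bb$ runs over all sequences as above. These sequences correspond to the characters of $K_0$. So both sides contain $\tau'$ with multiplicity $\dim\Hom_{K_0}(\tau',\tau)$, and the map is bijective. Thus $\K\otimes P_x$ is a sum of modules $\K\otimes I_\bb$. The multiplicity of $\K\otimes I_\bb$ is the rank of the free $R$-module $\Hom(P_x,I_\bb)$, which is $[I^0_\bb:L_x]$. By \eqref{KLV} it vanishes unless $\bb\in\Sigma$. This is (2).

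Computing the rank of $\Hom(P_x,R_\lambda\otimes_ZU_\tau)$, we see that $U_\tau/\m U_\tau$ has the composition factors of $\bigoplus_\bb(I_\bb^0)^{[I^0_\bb:\tau]}$. This is a sum of $\dim\tau$ principal series. Since
\begin{equation}\label{grU}
\gr(U_\tau/\m U_\tau)=\C[\mathcal N_\p]\otimes\tau,
\end{equation}
we get $m(I^0_\bb)=1$ for all $\bb$. By \eqref{KLV}, $L_o=\Delta_o$, and this module occurs in $I_\bb^0$ for every $\bb\in\Sigma$. Each $L_x$ occurs in one of these by (2), and (3) follows.
\end{proof}

By (2) there are no homomorphisms between projective covers with different $\mu$. So $\cC_\lambda$ splits into blocks $\cC_{\lambda,\mu}$, and $\cC_{\lambda,\mu}$ is the category of finitely generated modules over $\End(\bigoplus_xP_x)^{\mathrm{op}}$.

\subsection{Translation functors}\label{Trans}$ $\\
Let $\tilde\lambda=\{\tilde a_i\}$ be multiplicity free, with $\tilde a_i-a_i\in\Z$. It has the same $X$, its parabolic group is the Borel subgroup $\check B$, and $R_{\tilde\lambda}=R$. Finite dimensional algebraic representations of $\g_1$ give exact biadjoint translation functors
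$$\sT:\cC_{\tilde\lambda,\mu}\to\cC_{\lambda,\mu},\qquad \sT':\cC_{\lambda,\mu}\to\cC_{\tilde\lambda,\mu}.$$
They are extended from modules of finite length by passing to the limit in each isotypic component. We use the following standard facts. For (T1) see \cite[Theorems 8 and 10]{So1} together with \cite{BeG}, and also \cite{BeiG}. For (T2) and (T3) see \cite{Vo2} and \cite[Chapters 16 and 17]{ABV}.
\begin{itemize}
\item[(T1)] $\sT$ is $R_\lambda$-linear. The adjunction map and the action of $R$ on $\sT'M$ give an isomorphism $R\otimes_{R_\lambda}M\cong\sT\sT'M$.
\item[(T2)] $\sT I_\bb\cong I_\bb$. If a $\check B$-orbit $\tilde x$ is open in a $\check P$-orbit $x$, then $\sT L_{\tilde x}=L_x$. The functor $\sT$ kills the other simple modules.
\item[(T3)] Suppose $W_\lambda=\{1,s\}$, and put $\theta_s=\sT'\sT$. For $\check B$-orbits $x,y$, the number $[\theta_sL_y:L_x]$ is the total multiplicity of shifts of $IC_y$ in the convolution $IC_s*IC_x$.
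\end{itemize}

\section{Projective modules and intersection cohomology}\label{SecProj}

In this section we fix a block $\cC_{\lambda,\mu}$ and put
$$Q:=P_o,\qquad\cZ:=\End(Q),\qquad\V:=\Hom(Q,\cdot).$$
By Lemma \ref{Gen} and \eqref{KLV}, for either choice of $\K$ we have
\begin{equation}\label{ZK}
\K\otimes_{R_\lambda}\cZ=\prod_{\bb\in\Sigma}\K,
\end{equation}
and $\V(\K\otimes I_\bb)$ is the factor indexed by $\bb$. In particular the local ring $\cZ$ is commutative.

Let $P$ be projective, and take $\K=\operatorname{Frac}R$. We let $R_\mu$ act on the $I_\bb$-isotypic part of $\K\otimes P$ through $\bb^*$. This action commutes with the Galois group $W_\lambda$, so it descends to $\operatorname{Frac}(R_\lambda)\otimes P$. It commutes with all morphisms.

\begin{theorem}\label{Proj}
The lattice $\V P_x$ is stable under $R_\mu$ and is isomorphic to $B_x$. The ring $\cZ$ is a quotient of $R_\lambda\otimes R_\mu$, and $\V$ identifies $\Hom(P_x,P_y)$ with the space of bimodule homomorphisms $B_x\to B_y$.
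\end{theorem}

This is of the same kind as the results of \cite{So2,BV}. We give a proof that covers both fields and all $\lambda$. It starts with a lemma that we will use again later.

\begin{lemma}\label{Str}
Let $A$ be $R_\lambda$ or $R_\lambda^\eta$. Let $M\in\cC_{\lambda,\mu}$ be an $A$-module with free isotypic components, such that $\Hom(L_x,M/\m M)=0$ for all $x\ne o$. Then for every projective $P$ the map
$$\Hom(P,M)\to\Hom_\cZ(\V P,\V M)$$
is bijective.
\end{lemma}

\begin{proof}
Consider the map $\Hom(P,M)\to\Hom_{R_\lambda}(\V P,\V M)$ of free $A$-modules of finite rank. Modulo $\m$ it sends $f:P\to M/\m M$ to $\V f$. If $f\neq0$, its image contains $L_o$, so $\V f\ne0$. Hence the map is injective with torsion free cokernel.

After tensoring with $\K$, both $P$ and $M$ are sums of modules $\K\otimes I_\bb$. By \eqref{ZK} the image then consists of all $\cZ$-linear maps. So $\Hom_\cZ(\V P,\V M)/\Hom(P,M)$ is both torsion and torsion free.
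\end{proof}

\begin{proof}[Proof of Theorem \ref{Proj}]
Use the notation of \S\ref{Trans}. By (T2) and adjunction, $\sT'P_x=P_{\tilde x}$. In particular $\sT'$ takes $Q$ to the corresponding object for $\tilde\lambda$, and so $\V\sT\cong\V$. Together with (T1) this gives
\begin{equation}\label{VT}
\V(\sT'P)\cong R\otimes_{R_\lambda}\V P,\qquad \V(\theta_sP)\cong R\otimes_{R^s}\V P.
\end{equation}
These isomorphisms are natural. They respect $R_\mu$ because $\sT I_\bb\cong I_\bb$.

Suppose first that $\lambda$ is multiplicity free. We prove $\V P_y\cong B_y$ by induction on $\dim y$. If $y$ is closed, it is an affine space with a single fixed point $\bb$. Then $B_y$ is $R$, with $R_\mu$ acting by $\bb^*$. The same holds for $\V P_y$, by Lemma \ref{Gen}(2) and \eqref{KLV}.

If $y$ is not closed, then by \cite{RS} and the decomposition theorem there are a simple reflection $s$ and a smaller orbit $x$ such that, up to shifts,
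$$IC_s*IC_x=IC_y\oplus\bigoplus_{\dim z<\dim y}IC_z^{n_z}.$$
Taking cohomology gives $R\otimes_{R^s}B_x\cong B_y\oplus\bigoplus B_z^{n_z}$. By (T3), $\theta_sP_x\cong P_y\oplus\bigoplus P_z^{n_z}$. Now \eqref{VT} and the Krull--Schmidt theorem show that $\V P_y$ is $R_\mu$-stable and isomorphic to $B_y$.

For general $\lambda$ we obtain
$$R\otimes_{R_\lambda}\V P_x\cong \V P_{\tilde x}\cong B_{\tilde x}\cong R\otimes_{R_\lambda}B_x.$$
Since $R$ is free of finite rank over $R_\lambda$, Krull--Schmidt gives $\V P_x\cong B_x$.

In particular $\cZ=\V Q\cong B_o$, which is the completion of $H^*_{\check P}(X)$. This ring is generated by Chern classes, so $\cZ$ is a cyclic bimodule. As $R_\lambda\otimes R_\mu$ acts through a ring homomorphism to $\cZ$, that homomorphism is onto.

Finally, by \eqref{grU} every nonzero submodule $L$ of $U_\tau/\m U_\tau$ has $m(L)>0$. So Lemma \ref{Str} applies to $M=P_y$, which proves the last assertion.
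\end{proof}

\section{A universal module for linear periods}\label{SecLin}

Let $H=\GL_n(F)\times\GL_n(F)\subset G$ and $K_H=K\cap H$. For $t\in\C$ put
$$\chi_t(h_1,h_2):=\eta(\det h_1)\,|\det h_1/\det h_2|_F^t.$$
Let $D_t:=P_{\h,K_H}^{\g,K}(\chi_t)$ be the induced $(\g,K)$-module of \cite[Chapter II]{KV}. Explicitly, $D_t$ is the space of $(\mathfrak k,K_H)$-coinvariants of $\C[K]\otimes(U(\g)\otimes_{U(\h)}\chi_t)$. The same definition with $t$ an indeterminate gives a $\C[t]$-module $D$.

\begin{proposition}\label{Lin}
If $t+a_i\notin\frac12+\Z$ for all $i$, then $\dim\Sh_\eta(\pi_x)=\dim\Hom(D_t,L_x)$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the full theta lift from $G$ to $G$. For irreducible $\sigma$ and a character $\eta'$ of $F^\times$, \cite[Theorem 1.4]{Gen}, which follows \cite{Gan}, gives
$$\Sh_{\eta'}(\Theta(\sigma))\cong\Hom_H(\sigma^\vee,\eta'\circ\det\boxtimes1).$$
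By \cite{FSX}, $\Theta(\sigma)\cong\sigma^\vee$ if $L(s,\sigma)$ or $L(s,\sigma^\vee)$ has no pole at $\frac12$. Our hypothesis guarantees this for $\sigma^\vee=\pi_x\otimes|\det|_F^t$. Taking $\eta'=\eta|\cdot|_F^{2t}$, we get $\Sh_\eta(\pi_x)\cong\Hom_H(\pi_x,\chi_t)$.

Since $H$ is a symmetric subgroup, the last space equals $\Hom_{\h,K_H}(L_x,\chi_t)$. This is the automatic continuity theorem of van den Ban--Delorme and Brylinski--Delorme, in the form \cite[Theorem 1.1]{Sun}.

The involution $g\mapsto{}^tg^{-1}$ preserves $K$ and $H$. It takes $L_x$ to $L_x^\vee$ and $\chi_t$ to $\chi_t^{-1}$. It remains to note that $\Hom_{\h,K_H}(L_x^\vee,\chi_t^{-1})$ and $\Hom(D_t,L_x)$ are both dual to the space of $(\h,K_H)$-coinvariants of $L_x^\vee\otimes\chi_t$.
\end{proof}

Let $e_j\in Z$ be the elementary symmetric polynomials in the $\zeta_i-\alpha/2$, and put $Z^\eta:=Z/(e_1,e_3,\dots,e_{N-1})$. The point $\lambda$ lies on $\operatorname{Spec}Z^\eta$ exactly when it is $\eta$-symmetric. The completion of $Z^\eta$ at such a point is $R_\lambda^\eta$.

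\begin{theorem}\label{Soc}
$ $
\begin{enumerate}
\item $Z$ acts on $D$ through $Z^\eta$, and the isotypic components of $D$ are free of finite rank over $Z^\eta[t]$.
\item Let $\lambda$ be $\eta$-symmetric. For each $x$ and all but finitely many $t\in\C$,
$$\dim\Hom(L_x,D_t/\m D_t)\le m(L_x).$$
\end{enumerate}
\end{theorem}

We begin with the associated graded module. Filter $U(\g)[t]$, and hence $D$, by giving $\mathfrak k$ degree $0$ and giving both $\p$ and $t$ degree $1$. The part of $d\chi_t$ that is linear in $t$ is the trace pairing with $\diag(t,-t)\in\p$. Put
$$\mathfrak v:=\left\{\begin{pmatrix}t&Y_1\\Y_2&-t\end{pmatrix}\in\p\right\},$$
where the blocks have size $n$, the diagonal blocks are scalar, and $t$ is a coordinate on $\mathfrak v$. By the Poincar\'e--Birkhoff--Witt theorem, $\gr D$ is the space of sections of an equivariant line bundle on $K_\C\times^{K_{H,\C}}\mathfrak v$. The algebra $\C[\p]$ acts through the map $(k,Y)\mapsto kYk^{-1}$.

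The characteristic polynomial of a matrix in $\mathfrak v$ is $\det(u^2-t^2-Y_1Y_2)$. So the symbols of $e_2,e_4,\dots,e_N$ are, up to sign, the coefficients of the characteristic polynomial of $t^2+Y_1Y_2$. Let $\mathcal N\subset\mathfrak v$ be the subscheme that they define.

\begin{lemma}\label{Geom}
The ring $\C[\mathfrak v]$ is free over $\C[\mathfrak v]^{K_H}=\C[t,e_2,\dots,e_N]$. The scheme $\mathcal N$ is reduced, and $K_{H,\C}\times\C^\times$ has a dense orbit on it that consists of regular nilpotent matrices.
\end{lemma}

\begin{proof}
The hyperplane $t=0$ is the isotropy representation of $(O_N,O_n\times O_n)$ or of $(\GL_N,\GL_n\times\GL_n)$. Its invariants are generated by the coefficients of the characteristic polynomial of $Y_1Y_2$, and these form a regular sequence \cite{KR}. This gives the first assertion. It also shows that $t$ is not a zero divisor on $\mathcal N$, so it is enough to study the fiber $\mathcal N_1$ over $t=1$.

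On $\mathcal N_1$ the matrix $1+Y_1Y_2$ is nilpotent, so $Y_1$ and $Y_2$ are invertible. The map $(Y_1,Y_2)\mapsto1+Y_1Y_2$ makes $\mathcal N_1$ a principal bundle, under the second factor of $K_{H,\C}$, over the nilpotent cone $\mathcal N_\p$ of $\GL_n(F)$. Hence $\mathcal N_1$ is reduced and has a dense orbit, on which $1+Y_1Y_2$ is regular nilpotent. There the kernel of the full matrix is $\{(v,Y_2v):(1+Y_1Y_2)v=0\}$, which is a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Soc}]
(1) Let $\h_1=\h\cap\g_1$, and let $\mathcal I\subset U(\g_1)[t]$ be the left ideal generated by the elements $Y-d\chi_t(Y)$, $Y\in\h_1$. Take an Iwasawa decomposition $\g_1=\mathfrak n\oplus\mathfrak a\oplus\h_1$, where $\mathfrak a$ consists of the matrices $\left(\begin{smallmatrix}0&d\\d&0\end{smallmatrix}\right)$ with $d$ diagonal. By Chevalley's restriction theorem, the projection to $S(\mathfrak a)[t]$ is injective on the $\h_1$-invariants of $U(\g_1)[t]/\mathcal I$.

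The centralizer of $\mathfrak a$ in $\h_1$ consists of the matrices $\diag(d,d)$, on which $d\chi_t$ equals $\alpha\tr d$. So the projection of $z\in Z$ is, up to the $\rho$-shift, its restriction to $\{\zeta_i+\zeta_{\bi}=\alpha\}$. Thus $e_j\in\mathcal I$ for odd $j$, and these elements kill $D$.

By Lemma \ref{Geom}, the isotypic components of $\gr D$ are free of finite rank over $\C[t,e_2,\dots,e_N]$. Lifting homogeneous bases proves (1).

(2) Put $L=L_x$ and $\bar D=D/\m D$. By the last paragraph, $\bar D$ is free over $\C[t]$, and $\gr\bar D$ is the space of sections of a line bundle on $K_\C\times^{K_{H,\C}}\mathcal N$.

Let $r$ be the rank of the $\C[t]$-module $\mathcal H:=\Hom(L,\bar D)$. The module $L$ has a presentation by finite sums of modules $U_\tau$. So $\mathcal H$ is the kernel of a finite matrix over $\C[t]$, and $\Hom(L,D_t/\m D_t)$ is the kernel of its specialization. The latter has dimension $r$ for all but finitely many $t$. We must show that $r\le m(L)$.

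Give $L$ the good filtration generated by a finite dimensional $K$-stable subspace $L_0$. Let $\mathcal H_j$ consist of the maps that send $L_0$ into filtration degree $\le j$. Then $\mathcal H_j/\mathcal H_{j-1}$ embeds in the space of $K$-equivariant $\C[\p]$-linear maps $\gr L\to\gr\bar D$ of degree $j$.

Fix $Y$ in the dense orbit of Lemma \ref{Geom}. Such a map induces a linear form on the fiber of $\gr L$ at $Y$. If this form vanishes, the image of the map is a $K_\C\times\C^\times$-stable space of sections vanishing at $Y$. It is then zero, by Lemma \ref{Geom}. Since $Y$ is regular nilpotent, the fiber has dimension at most $m(L)$. Therefore
$$\dim\mathcal H_j\le m(L)(j+1).$$
On the other hand $t\mathcal H_j\subset\mathcal H_{j+1}$, so $\dim\mathcal H_j\ge rj-O(1)$. Hence $r\le m(L)$.
\end{proof}

\section{Existence of Shalika functionals}\label{SecMain}

If $\lambda$ is not $\eta$-symmetric, then $\Sh_\eta(\pi_x)=0$ by Proposition \ref{Lin} and Theorem \ref{Soc}(1). So assume that it is, and put $A:=R_\lambda^\eta$. Fix $t\in\C$ for which Proposition \ref{Lin} and Theorem \ref{Soc}(2) hold for all orbits in $X$. Let $M$ be the component of $R_\lambda\otimes_ZD_t$ in $\cC_{\lambda,\mu}$. Then
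\begin{equation}\label{Top}
\dim\Sh_\eta(\pi_x)=\dim\Hom(M,L_x).
\end{equation}

\begin{theorem}\label{Mod}
If $\mu$ is not $\eta$-symmetric, then $M=0$. Otherwise there are isomorphisms $\Hom(P,M)\cong\cF(\V P)$, natural in the projective object $P$.
\end{theorem}

\begin{proof}
By Theorem \ref{Soc} and Lemma \ref{Gen}(3), $M$ satisfies the hypotheses of Lemma \ref{Str}, and $\dim\Hom(L_o,M/\m M)\le1$. It suffices to determine the $\cZ$-module $\V M$.

Let $\mathfrak n$ be the maximal ideal of $\cZ$. The socle of the $\cZ$-module $\V M/\m\V M$ is $\Hom(Q/\mathfrak nQ,M/\m M)$. Since $\V(Q/\mathfrak nQ)=\C$, the kernel of $Q/\mathfrak nQ\to L_o$ does not have $L_o$ as a constituent. So every map to $M/\m M$ kills this kernel, and the socle has dimension at most $1$. By Nakayama's lemma $\Hom_A(\V M,A)$ is a cyclic $\cZ$-module. Thus
$$\V M\cong\Hom_A(\cZ/J,A)$$
for an ideal $J$ such that $\cZ/J$ is a free $A$-module.

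Let $\K$ be the fraction field of $R^\eta$. By \eqref{ZK}, $\K\otimes\cZ/J$ is the product of the factors $\bb$ for which $\K\otimes I_\bb$ is a quotient of $\K\otimes_ZD_t$. To find them, use \eqref{Lef} with $k$ containing $t$ and $\alpha$. It turns $\K\otimes I_\bb$ into an irreducible principal series to which Proposition \ref{Lin} applies. This representation is generic. By \cite[Theorem 1.3]{Gen} it has a Shalika functional if and only if the characters $\chi_{a_i+\xi_i,b_i+\xi_i}$ form pairs with product $\eta$. As the $\xi_i$ with $i\le n$ are algebraically independent over $k$, this happens exactly when $\bb$ is symplectic.

If $\mu$ is not $\eta$-symmetric, no $\bb$ is symplectic. Then $\V M=0$, and $M=0$ by Lemma \ref{Str}.

Otherwise the symplectic factors of \eqref{ZK} are those on which $R_\mu$ acts through $R_\mu^\eta$. Hence $\cZ/J$ is the quotient of $A\otimes_{R_\lambda}\cZ\otimes_{R_\mu}R_\mu^\eta$ by its $A$-torsion. Lemma \ref{Str} now gives
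$$\Hom(P,M)=\Hom_\cZ\big(\V P,\Hom_A(\cZ/J,A)\big)=\Hom_A(\cZ/J\otimes_\cZ\V P,A)=\cF(\V P).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The dimension of $\Hom(M,L_x)$ is that of $\Hom(P_x,M/\operatorname{rad}M)$. This space is the quotient of $\Hom(P_x,M)$ by the subspaces $\Hom(P_y,M)\circ f$, where $f:P_x\to P_y$ runs over the non-isomorphisms. The theorem follows from \eqref{Top}, Theorem \ref{Mod} and Theorem \ref{Proj}.
\end{proof}

\section{Regular infinitesimal character over $\C$}\label{SecReg}

In this section $F=\C$, and $\lambda$ and $\mu$ are multiplicity free. Then $X$ is the flag variety of $\check G$, its orbits are indexed by $\Sigma$, and the $B_\bb$ are the indecomposable Soergel bimodules.

Condition (1) of Theorem \ref{Reg} is necessary by \cite[Theorem 1.2]{Gen}. So we assume that $\lambda$ is $\eta$-symmetric and consider only symplectic $\bb$. Let $d(\bb)$ be the number of indices $i$ for which $2a_i-\alpha$ and $2b_i-\beta$ are both positive integers. We must show that $\Sh_\eta(\pi_\bb)\neq0$ if and only if $d(\bb)=0$.

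\subsection{Sufficiency}$ $\\
Give $\C^N$ a symplectic form that pairs $v_i$ with $v_{\bi}$. The self-dual flags form a subvariety $X^\eta\subset X$, which is the flag variety of $\check G\cap\Sp_N$. Its torus fixed points are the symplectic $\bb$. Its equivariant cohomology is generated by Chern classes, and these satisfy the relations of $R^\eta$ and $R_\mu^\eta$.

Let $l(\bb)$ and $l^\eta(\bb)$ be the dimensions of the Schubert cells through $\bb$ in $X$ and in $X^\eta$. The first is the number of pairs $i<j$ with $b_j-b_i\in\Z_{>0}$. The second is the number of orbits of such pairs under $(i,j)\mapsto(\bar\jmath,\bi)$. Counting the fixed pairs gives
\begin{equation}\label{Len}
l(\bb)-2l^\eta(\bb)=d(\bb)-r,\qquad r:=\#\{i\le n:2a_i-\alpha\in\Z\}.
\end{equation}

We work with the graded modules before completion. Here $\deg\xi_i=2$, and $B_y$ begins in degree $-l(y)$. The following facts are standard \cite{So1,BM}:
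\begin{itemize}
\item A nonzero homogeneous map $B_x\to B_y$ is an isomorphism or has positive degree.
\item $B_y$ embeds in the sum of its equivariant stalks at the fixed points, and maps onto each stalk.
\item The stalk at $\bb$ is generated in degrees $\le-l(\bb)$.
\end{itemize}
For each $\bb\in\Sigma$ fix $\epsilon_\bb\in R\otimes R_\mu$ that restricts to a product of roots at $\bb$ and to zero at the other fixed points. Roots are nonzero in $R^\eta$.

\begin{lemma}\label{Deg}
Every nonzero homogeneous element of $\cF(B_y)$ has degree $\ge-r$. If $\bb$ is symplectic, then $\cF(B_\bb)$ has a nonzero element of degree $d(\bb)-r$.
\end{lemma}

\begin{proof}
Let $\ell\in\cF(B_y)$ be nonzero and homogeneous. Using the $\epsilon_\bb$, write $\ell=\sum\ell_\bb$ over the fraction field of $R^\eta$. Here $\bb$ runs over the symplectic points, and $\ell_\bb$ factors through the stalk at $\bb$. Choose $\bb$ with $\ell_\bb\neq0$ and $l^\eta(\bb)$ maximal.

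Let $\sigma\in R\otimes R_\mu$ lift the class of the opposite Schubert variety of $\bb$ in $X^\eta$. It has degree $2l^\eta(\bb)$. It is nonzero at $\bb$ and vanishes at all other symplectic $\bb'$ with $l^\eta(\bb')\le l^\eta(\bb)$. So $\ell\circ\sigma$ is a nonzero map from the stalk at $\bb$ to $R^\eta$. Hence $\deg\ell+2l^\eta(\bb)\ge l(\bb)$, and \eqref{Len} gives the first claim.

For the second, let $Y$ be a Bott--Samelson resolution of the Schubert variety of $\bb$. Then $B_\bb$ is a summand of $H^*_{\check T}(Y)$ shifted by $l(\bb)$, and the complement has zero stalk at $\bb$. Let $Y^\eta\subset Y$ be the closure of the preimage of the Schubert cell of $\bb$ in $X^\eta$. Integration over $Y^\eta$ is an element of $\cF(B_\bb)$ of degree $l(\bb)-2l^\eta(\bb)$. By the localization formula it is nonzero on $\epsilon_\bb B_\bb$.
\end{proof}

If $d(\bb)=0$, then $\cF(B_\bb)$ has a nonzero element of degree $-r$. The submodule by which we divide in Theorem \ref{Main} lies in degrees $>-r$. Hence $\Sh_\eta(\pi_\bb)\ne0$.

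\subsection{Necessity}$ $\\
Only the classes $c\in\C/\Z$ with $c=\alpha-c$ contribute to $d(\bb)$. Fix one, and let $i_1<\dots<i_{2q}$ be the indices with $a_i\in c$. The \textbf{shape} of a word is its Robinson--Schensted shape, whose first row is the length of a longest increasing subword. We call a partition \textbf{even} if all its rows have even length.

\begin{lemma}\label{Win}
Let $J=\{i_{q-k+1},\dots,i_{q+k}\}$, where $1\le k\le q$. If $\Sh_\eta(\pi_\bb)\neq0$, then the word $(b_i)_{i\in J}$ has even shape.
\end{lemma}

\begin{proof}
Identify $\Sigma$ with the Weyl group $W$ of $\check G$, the closed orbit being $1$. Let $C_w$ be the Kazhdan--Lusztig basis of $\C[W]$, with $C_s=1+s$. On the parabolic subgroup $W_J\cong S_{2k}$ we use the two-sided cell preorder in which $1$ is minimal.

For $v\in W_J$ let $\theta_v$ be the right exact functor that acts on projectives as $B_v\otimes_R\cdot$. By \eqref{VT} it is a summand of a product of functors $\theta_s$. So it is exact, and it is biadjoint to $\theta_{v^{-1}}$. These functors multiply like the $C_v$.

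Let $w\in W$ correspond to $\bb$, and put $L=L_\bb$. Write $w=uw_1$, with $u\in W_J$ and $w_1$ minimal in $W_Jw$. The irreducible representation attached to the cell of $u$ is indexed by the shape of $(b_i)_{i\in J}$. By adjunction, $\theta_vL\neq0$ if and only if $C_w$ occurs in some product $C_{v^{-1}}C_y$. This holds for $v=u^{-1}$ and $y=w_1$. By the induction theorem for cells \cite{Gec}, it can hold only if $v\le u$. Therefore
\begin{equation}\label{Cell}
\theta_{u^{-1}}L\ne0,\qquad \theta_vL=0\ \text{ for } v>u.
\end{equation}

For a finitely generated $R$-module $\Lambda$, let $M(\Lambda)\in\cC_{\lambda,\mu}$ be the object with
$$\Hom(P,M(\Lambda))=\Hom_R(\V P\otimes_{R_\mu}R_\mu^\eta,\Lambda).$$
Then $\theta_vM(\Lambda)=M(B_v\otimes_R\Lambda)$ by adjunction, and $M=M(R^\eta)$ by Theorem \ref{Mod}.

The orbits $\gamma$ of $\Sp_{2k}$ on the flag variety of $\GL_{2k}$ correspond to the perfect matchings of $J$, and they have connected stabilizers. Let $\Lambda_\gamma$ be the completed tensor product of the equivariant intersection cohomology of $\bar\gamma$ with $\C[[\xi_i:i\notin J]]/(\xi_i+\xi_{\bi})$. For the closed orbit this is $R^\eta$.

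By the decomposition theorem and the parity vanishing of \cite{LV}, the $\theta_v$ act on the objects $M(\Lambda_\gamma)$ as the $C_v$ act on the intersection cohomology basis of the permutation module $\mathsf M$ on matchings. Recall that $\mathsf M$ is the sum of the irreducible representations indexed by even partitions.

Suppose that the shape of $(b_i)_{i\in J}$ is not even. Since $\C[W_J]$ is semisimple, $C_{u^{-1}}\mathsf M\subset\sum_{v>u}C_v\mathsf M$. So every $M(\Lambda_\gamma)$ occurring in $\theta_{u^{-1}}M$ is a summand of some $\theta_vM(\Lambda_\delta)$ with $v>u$. By \eqref{Cell},
$$\Hom(\theta_vM(\Lambda_\delta),\theta_{u^{-1}}L)=\Hom(M(\Lambda_\delta),\theta_{v^{-1}}\theta_{u^{-1}}L)=0.$$
But $M$ maps onto $L$ by \eqref{Top}, so $\theta_{u^{-1}}M$ maps onto the nonzero module $\theta_{u^{-1}}L$. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Reg}]
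Suppose $\Sh_\eta(\pi_\bb)\ne0$. Let $\omega\in S_{2q}$ record the relative order of $b_{i_1},\dots,b_{i_{2q}}$. It commutes with the reversal of $\{1,\dots,2q\}$. By Lemma \ref{Win}, its central subwords of lengths $2,4,\dots,2q$ have even shapes. Complex conjugation on $G$ exchanges the roles of $a$ and $b$, so the same holds for $\omega^{-1}$.

For any permutation commuting with the reversal, these two chains of shapes form a pair of standard domino tableaux of equal shape, and this pair determines the permutation. This is the correspondence of Barbasch--Vogan and Garfinkle; see \cite[\S4.2]{vL}. A chain of even shapes is the same as an ordinary standard tableau of size $q$. So at most $q!$ permutations have both chains even.

Now consider the $q!$ permutations that commute with the reversal and preserve $\{1,\dots,q\}$. A central subword of one of them, or of its inverse, is a direct sum of two words of the same shape. By Greene's theorem its shape is even. So these are all the permutations with both chains even, and $\omega$ is among them. This means that $2b_{i_j}-\beta<0$ for $j\le q$, so the class $c$ contributes nothing to $d(\bb)$. Hence $d(\bb)=0$.
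\end{proof}

\end{document}
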